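\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\Berg}{\mathbf B^2_\alpha}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\smallskip\noindent\textsc{Step #1.}\ }
\renewcommand{\Re}{\operatorname{Re}}

\title[Best constants in wavelet stability]{Best constants in the stability of wavelet concentration inequalities}
\author{Claude}
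\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez, Kalaj, Melentijevi\'c and Ramos proved that the deficit in the Faber--Krahn inequality for Cauchy wavelets controls the distance of the function from the extremals and the asymmetry of the set. We determine both best constants up to absolute factors, for all windows and all measures.

For the distance of the function we find the \emph{exact} best constant in two regimes. It equals $2$ for small sets, and it equals the constant given by the second variation when the order of the window and the set are large. The maximum of these two values is not the best constant in general, for any window. Limiting arguments give exact constants for the short-time Fourier transform and optimal estimates in the Hardy space.
\end{abstract}

\maketitle

\section{Introduction}

For $\beta>0$, let $\psi_\beta\in L^2(\R)$ be the unit vector whose Fourier transform is a positive multiple of $t^\beta e^{-t}\mathbf 1_{t>0}$. The \emph{Cauchy wavelet transform} of $f\in H^2(\C_+)$ is
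\[
W_\beta f(z)=\langle f,\pi_z\psi_\beta\rangle,\qquad \pi_z\psi_\beta(t)=y^{-1/2}\psi_\beta\Big(\frac{t-x}{y}\Big),\qquad z=x+iy\in\C_+ .
\]
Put $d\nu=y^{-2}dx\,dy$. Following the work of Nicola and Tilli \cite{NT} on the short-time Fourier transform, Ramos and Tilli found the largest part of the mass of $|W_\beta f|^2$ that a set of given measure can carry.

\begin{theorem*}[\cite{RT}]
If $\nu(\Omega)=s\in(0,\infty)$ and $f\ne0$, then
\[
\delta(f;\Omega):=1-\frac{\frac{\beta}{2\pi}\int_\Omega|W_\beta f|^2\,d\nu}{\big(1-(1+\frac s{4\pi})^{-2\beta}\big)\|f\|_2^2}\ \ge\ 0 .
\]
Equality holds when $f=c\,\pi_z\psi_\beta$ and $\Omega$ is a hyperbolic disc centred at $z$.
\end{theorem*}

To measure the distance from these extremals, set
\[
d(f)=\inf_{|c|=\|f\|_2,\ z\in\C_+}\frac{\|f-c\,\pi_z\psi_\beta\|_2}{\|f\|_2},\qquad
\cA(\Omega)=\inf_B\frac{\nu(\Omega\triangle B)}{\nu(\Omega)},
\]
where $B$ runs over the hyperbolic discs of measure $s$. This paper is about the least constants $M$ and $K$ such that
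\begin{equation}\label{eq:MK}
d(f)^2\le M\,\delta(f;\Omega),\qquad \cA(\Omega)^2\le K\,\delta(f;\Omega)
\end{equation}
for all $f\neq0$ and all $\Omega$ of measure $s$.

Estimates of this kind were first obtained for the short-time Fourier transform by G\'omez, Guerra, Ramos and Tilli \cite{GGRT}. G\'omez, Kalaj, Melentijevi\'c and Ramos \cite[Theorems 1.1 and 1.2]{GKMR} proved \eqref{eq:MK} with
\begin{equation}\label{eq:old}
M\le C\Big(1+\frac{2\beta+1}{2\beta}\Big[\Big(1+\frac s{4\pi}\Big)^{2\beta}-1\Big]\Big)
\end{equation}
and an explicit bound for $K$, and they showed that the exponents in \eqref{eq:MK} are optimal. Analogues for polynomials are due to Garc\'ia-Ferrero and Ortega-Cerd\`a \cite{GO1,GO2}. Convex functionals were treated by Frank, Nicola and Tilli \cite{FNT} and by Melentijevi\'c \cite{Mel}. These works give the optimal exponent, but not the best constant as a function of the parameters.

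For $k\ge1$ and $\sigma>0$ define
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{\int_0^\sigma e^{(k-1)t}\,dt}{\int_0^\sigma e^{-2t}\,dt}=\frac{2\,(e^{(k-1)\sigma}-1)}{(k-1)(1-e^{-2\sigma})},\qquad P=k(1-e^{-\sigma}).
\end{equation}
As a function of $\sigma$, $\Lambda$ increases from $1$ to $\infty$. Our main result is the following.

\begin{theorem}\label{thm:wavelet}
There are absolute constants $c,C,c_0,C_0>0$ with the following property. Let $\beta>0$ and $s>0$, and put $k=2\beta+1$ and $\sigma=\log(1+\frac s{4\pi})$.
\begin{enumerate}
\item We have
\[
\max\{2,\Lambda\}\le M\le C\Lambda,\qquad c\,\Lambda\Big(1+\frac1P\Big)\le K\le C\Lambda\Big(1+\frac1P\Big).
\]
\item If $P<c_0$, then $M=2$.
\item If $P>C_0$, then $M=\Lambda$.
\item For each $k$, we have $M>\max\{2,\Lambda\}$ for all $\sigma$ near the point where $\Lambda=2$. If $k\le\frac{\sqrt{21}-1}2$, then $M>\Lambda$ for all $\sigma$.
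\end{enumerate}
\end{theorem}

As in \cite{RT,GKMR}, we work in the Bergman spaces $\Berg$ of the unit disc $\D$. Let $dz$ be Lebesgue measure, $d\mu=(1-|z|^2)^{-2}dz$, and $\|f\|^2=\frac{\alpha+1}\pi\int_\D|f|^2(1-|z|^2)^{\alpha}dz$. For $\mu(\Omega)=s$ the deficit is
\[
\delta(f;\Omega)=1-\frac{\frac{\alpha+1}{\pi}\int_\Omega|f|^2(1-|z|^2)^{\alpha}\,dz}{\big(1-(1+\frac s\pi)^{-\alpha-1}\big)\|f\|^2}.
\]
Now $d(f)$ is defined with the normalized reproducing kernels in place of $\pi_z\psi_\beta$, and $\cA(\Omega)$ with $\mu$ in place of $\nu$.

\begin{theorem}\label{thm:bergman}
Let $\alpha>-1$ and $s>0$. The least constants in \eqref{eq:MK} for $\Berg$ satisfy {\rm(i)--(iv)} of Theorem \ref{thm:wavelet}, with $k=\alpha+2$ and $\sigma=\log(1+\frac s\pi)$.
\end{theorem}

The bound \eqref{eq:old} is comparable to $(1+P)\Lambda$, so (i) removes an unbounded factor from it. For sets the gain is larger. For fixed $\alpha$, the bound for $K$ given in \cite{GKMR} grows at least like $s^{6\alpha+8}$ as $s\to\infty$, and like $s^{-2}$ as $s\to0$. The true orders are $s^{\alpha+1}$ and $s^{-1}$.

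The two lower bounds for $M$ have different origins. The value $2$ comes from functions that spread out, and $\Lambda$ comes from functions that approach an extremal, that is, from the second variation studied in \cite[Section 4]{GKMR}. One may therefore ask whether $M=\max\{2,\Lambda\}$. Parts (ii) and (iii) prove this outside a compact range of $P$, and (iv) shows that the exception is necessary. Since $P<k$, part (iii) applies only to large $k$; by (iv), some restriction on $k$ is necessary too. We do not find the exact value of $M$ for $c_0\le P\le C_0$, nor that of $K$. The constants $c,C,c_0$ are computable, whereas $C_0$ comes from a compactness argument.

Our starting point is the monotonicity, due to \cite{NT,Kul,RT}, of the ratio $R$ between the rearrangement of $|f|^2(1-|z|^2)^k$ and that of an extremal. This ratio is also the basic tool in \cite{GGRT,GKMR}. The new point is to find how fast $R$ must grow, according to the topology of the superlevel sets. Where they are not Jordan domains, $R$ grows at least linearly in a suitable variable. Where they are, we write $R^{1/k}-1$ exactly as a sum of squares, and this gives a lower bound with the sharp leading coefficient.

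Letting $\alpha\to\infty$ gives exact constants in the function estimate of \cite{GGRT}. Let $\mathcal F^2$ be the Fock space, with $\|F\|^2=\int_\C|F|^2e^{-\pi|z|^2}dz$, and define $d(F)$ by means of its normalized reproducing kernels.

\begin{theorem}\label{thm:fock}
Let $M(s)$ be the least constant such that
\[
d(F)^2\le M(s)\Big(1-\frac{\int_\Omega|F|^2e^{-\pi|z|^2}dz}{(1-e^{-s})\|F\|^2}\Big)
\]
for all $F\in\mathcal F^2\setminus\{0\}$ and all $\Omega\subset\C$ of area $s$. Then $M(s)=2$ for $s<c_0$, and $M(s)=(e^s-1)/s$ for $s>C_0$.
\end{theorem}

At the other endpoint we sharpen \cite[Theorem 1.4]{GKMR}.

\begin{theorem}\label{thm:hardy}
For $f\in H^2(\D)\setminus\{0\}$ and $\mu(\Omega)=s$, put $\sigma=\log(1+\frac s\pi)$ and
\[
\delta(f;\Omega)=1-\frac{\int_\Omega|f|^2(1-|z|^2)^{-1}dz}{\pi\sigma\|f\|_{H^2}^2}.
\]
Then the least constants in \eqref{eq:MK} for $H^2(\D)$ satisfy {\rm(i)}, {\rm(ii)} and {\rm(iv)} of Theorem \ref{thm:wavelet} with $k=1$.
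\end{theorem}

Section \ref{sec:prelim} fixes the notation. Section \ref{sec:upper} proves the upper bounds in (i), and Section \ref{sec:exact} those in (ii) and (iii). All lower bounds, including (iv), are in Section \ref{sec:sharp}. Sections \ref{sec:fock} and \ref{sec:hardy} treat the two limits.

\section{Preliminaries}\label{sec:prelim}

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

\subsection{Bergman spaces}
Put $k=\alpha+2$, $b=k-1$, $m=\mu/\pi$, and
\[
v(z)=(1-|z|^2)^k,\qquad u=|f|^2v,\qquad\text{so that}\quad \|f\|^2=b\int_\D u\,dm .
\]
The functions $e_n=\sqrt{(k)_n/n!}\,z^n$, where $(k)_n=k(k+1)\cdots(k+n-1)$, form an orthonormal basis. The normalized kernels $\mathbf f_w(z)=(1-|w|^2)^{k/2}(1-\bar wz)^{-k}$ satisfy $|\langle f,\mathbf f_w\rangle|^2=u(w)$, and $u$ tends to $0$ at $\partial\D$. Each automorphism $\varphi$ of $\D$ induces a unitary map that replaces $u$ by $u\circ\varphi$. So we may always assume that
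\begin{equation}\label{eq:norm}
f(0)=1=\max u .
\end{equation}
Then $f'(0)=0$, and we write
\[
f=1+\sum_{n\ge2}a_ne_n,\qquad N=\|f\|^2=1+\e .
\]
Since $d(f)^2=2(1-\sqrt{\max u}/\|f\|)$, we have
\begin{equation}\label{eq:d}
N\,d(f)^2=2(N-\sqrt N)\le\min\{2\e,\ \e+\e^2/4\}.
\end{equation}

\subsection{Equivalence of Theorems \ref{thm:wavelet} and \ref{thm:bergman}}
Let $k=2\beta+1$. Plancherel's theorem gives $\langle\pi_{z'}\psi_\beta,\pi_z\psi_\beta\rangle=\big(2i\sqrt{yy'}/(z-\bar z')\big)^k$. Hence there is a unitary map $H^2(\C_+)\to\Berg$ that sends each $\pi_z\psi_\beta$ to a unimodular multiple of $\mathbf f_w$, where $w=\frac{z-i}{z+i}$; see \cite[Section 2]{RT}. It turns $|W_\beta f(z)|^2$ into $u(w)$, and the change of variables turns $\nu$ into $4\mu$. Thus $d$, $\cA$, $\delta$ and $\sigma$ are preserved.

\subsection{Level sets}
We use the coordinates $t(z)=-\log(1-|z|^2)$ and $\theta=\arg z$, in which $dm=e^t\,dt\,d\theta/2\pi$. The mean over $\theta$ is denoted by $\av{\cdot}$. Put
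\[
\rho(t)=1-e^{-t},\qquad \ell(t)=\tfrac12(1-e^{-2t})=\rho(t)-\tfrac12\rho(t)^2,\qquad \Theta(t)=\int_0^te^{-bt'}dt'.
\]
The disc $B_t=\{|z|^2<\rho(t)\}$ has measure $m(B_t)=e^t-1$. Let
\[
\gamma=\tfrac2k\log|f|,\qquad \phi=-\tfrac1k\log u=t(z)-\gamma\ \ge0 .
\]
Then $\Delta\phi$ equals $4(1-|z|^2)^{-2}$, minus a point mass $4\pi/k$ at each zero of $f$, counted with multiplicity.

The function $u$ is real-analytic, so its level sets are null and its positive critical values can accumulate only at $0$. For each \emph{level} $t>0$ there is a unique $\tau(t)$ such that
\[
A_t=\{\phi<\tau(t)\}\quad\text{has measure}\quad m(A_t)=e^t-1 .
\]
We call $t$ \emph{regular} if $\tau(t)$ is a regular value of $\phi$, and \emph{simple} if in addition $A_t$ is a Jordan domain. The function $\tau$ is continuous and increasing, $\tau(0)=0$, and $\tau$ is $C^1$ off the locally finite set of non-regular levels. Define
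\[
\xi(t)=t-\tau(t),\qquad R(t)=e^{k\xi(t)},\qquad \bar R(t)=b\int_0^\infty R(t+t')e^{-bt'}dt',\qquad \Gamma(t)=\frac{R(t)-1}{k\rho(t)} .
\]
Then $u=R(t)e^{-kt}$ on $\partial A_t$. Therefore
\begin{equation}\label{eq:tail}
b\int_{\D\setminus A_t}u\,dm=e^{-bt}\bar R(t),\qquad N=\bar R(0).
\end{equation}

When the argument of $\rho,\ell,\Theta,\tau,\xi$ or the index of $A,B$ is omitted, it is $\sigma$. Thus $P=k\rho$, $\Lambda=e^{b\sigma}\Theta/\ell$, and
\begin{equation}\label{eq:delta}
N\ell\Lambda\,\delta(f;\Omega)=e^{b\sigma}\Big(N\Theta-\int_\Omega u\,dm\Big).
\end{equation}
This is smallest for $\Omega=A$. By \eqref{eq:tail},
\begin{equation}\label{eq:D}
N\ell\Lambda\,\delta(f;\Omega)\ \ge\ N\ell\Lambda\,\delta(f;A)=\frac{\bar R(\sigma)-N}b=:\cD(\sigma).
\end{equation}

\section{Proof of Theorem \ref{thm:bergman}: the optimal orders}\label{sec:upper}

\subsection{Function stability}
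The first assertion of the next lemma is the monotonicity theorem of \cite{Kul,RT}. The others follow by applying the same argument to each outer boundary curve separately.

\begin{lemma}\label{lem:growth}
Let $t$ be regular and $y=e^t-1$. Then $\xi'(t)\ge0$. If $A_t$ is disconnected, then $\xi'(t)\ge1/(2+y)$. If $t$ is not simple, then $\xi'(t)\ge1/(2+ky)$. In particular, $R(t)/(2+k\rho(t))$ is nondecreasing on every interval without simple levels.
\end{lemma}

\begin{proof}
Let $J$ be the region enclosed by the outer boundary of a component of $A_t$. Let $y_J=m(J)$, and let $n_J$ be the number of zeros of $f$ in $J$. Then $\frac1{4\pi}\int_{\partial J}|\nabla\phi|\,|dz|=y_J-n_J/k$. The hyperbolic isoperimetric inequality \cite{Oss} states that $\big(\int_{\partial J}\frac{|dz|}{1-|z|^2}\big)^2\ge4\pi^2y_J(1+y_J)$. By the coarea formula and the Cauchy--Schwarz inequality,
\[
\frac{1+y}{\tau'(t)}=\frac1\pi\int_{\partial A_t}\frac{|dz|}{(1-|z|^2)^2|\nabla\phi|}\ \ge\ \sum_J\frac{y_J(1+y_J)}{y_J-n_J/k}.
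\]
The sum is at least $1+y$, and at least $2+y$ if there are several components.

Suppose that $A_t$ is connected and has a hole. By the maximum principle for $\phi$, the hole contains a zero, so $n_J\ge1$. The flux of $\nabla\phi$ through $\partial J$ is at most the flux through $\partial A_t$, so $y_J-n_J/k\le y$. The sum is thus at least $(1+y)(1+\frac1{ky})$, which gives $\xi'\ge1/(1+ky)$. The last assertion follows from $k/(2+ky)\ge k\rho'(t)/(2+k\rho(t))$.
\end{proof}

Next we find an exact formula for $\xi$. It is a hyperbolic counterpart, with remainder, of the inequality between the $H^2$ norm of a function and the area of its image \cite{ATU,Kob}. Let $\sigma$ be regular. Let $\mathcal G$ be the Green function of the component of $A$ containing $0$, with singularity $\log|z|^{-2}$, extended by zero to the other components. Let $\omega$ be the harmonic measure at $0$. On $A$ define
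\[
Z=|z|e^{\mathcal G/2},\qquad da=\frac{|\nabla Z|^2}{\pi(1-Z^2)^2}\,dz,\qquad a=\int_Ada .
\]
Here $\log Z$ is harmonic in $A$ and $Z=|z|$ on $\partial A$, so $|z|\le Z<1$. Put $Y(r)=r^2/(1-r^2)$.

\begin{lemma}\label{lem:identity}
If $q\in C^1([0,\infty))$ and $q(0)=0$, then
\begin{equation}\label{eq:q}
\int_Aq'(Y(|z|))\,dm=\int_{\partial A}q(Y(|z|))\,d\omega+\int_Aq'(Y(Z))\,da .
\end{equation}
Moreover,
\begin{equation}\label{eq:identity}
e^{\xi}=\int_{\partial A}e^\gamma\,d\omega+e^{-\tau}a,\qquad \int_{\partial A}\gamma\,d\omega=0,\qquad a\le e^\sigma\xi .
\end{equation}
\end{lemma}

\begin{proof}
The last term of \eqref{eq:q} equals $\frac1{4\pi}\int_A\nabla[q(Y(Z))]\cdot\nabla\log Z^2\,dz$. By Green's formula this is
\[
\frac1{4\pi}\int_{\partial A}q(Y(|z|))\big(\partial_{\mathbf n}\log|z|^2+\partial_{\mathbf n}\mathcal G\big)|dz| .
\]
By the divergence theorem and $q(0)=0$, the first summand gives the left side of \eqref{eq:q}. In the second, $\frac1{4\pi}\partial_{\mathbf n}\mathcal G\,|dz|=-d\omega$. This proves \eqref{eq:q}.

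Take $q(y)=y$ and note that $1+Y(|z|)=e^{\tau+\gamma}$ on $\partial A$. This gives the first formula in \eqref{eq:identity}. The second holds because $\gamma$ is harmonic near $\bar A$ and $\gamma(0)=0$. Jensen's inequality then gives $a\le e^\sigma-e^\tau\le e^\sigma\xi$.
\end{proof}

At a simple level, $g=\frac1k\log f=g_2z^2+\cdots$ is holomorphic in $A$. The identity controls it with the sharp leading coefficient.

\begin{lemma}\label{lem:simple}
Let $\sigma$ be simple, let $\kappa^2=\xi/\rho$, and let $D=\{|z|^2\le\rho/16\}$. Then
\begin{equation}\label{eq:schwarz0}
\xi(t)\le C\kappa^2t\qquad(0<t\le\sigma).
\end{equation}
If $\kappa$ is smaller than an absolute constant, then $D\subset A$, we have $\phi\ge\rho/40$ outside $D$, and there is $\eta\in[0,C\kappa]$ such that
\begin{gather}
\xi\ \ge\ 2|g_2|^2\ell+\tfrac12\rho\eta^2-C\rho\kappa^4,\label{eq:sharpxi}\\
|g(z)|\le C\kappa|z|^2,\qquad |g(z)-g_2z^2|\le C\eta|z|^3/\sqrt\rho\qquad(z\in D).\label{eq:g}
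\end{gather}
\end{lemma}

\begin{proof}
Since $\xi(t)\le t$, we may assume throughout that $\kappa$ is small. Let $\psi(\zeta)=\zeta\chi(\zeta)$ map $\D$ conformally onto $A$, where $\chi=\sum\chi_n\zeta^n$ and $\chi_0>0$. It extends analytically across $\partial\D$. Let
\[
E=e^{g\circ\psi}=1+g_2\chi_0^2\zeta^2+\sum_{n\ge3}E_n\zeta^n,\qquad \eta_1^2=\sum_{n\ge3}|E_n|^2 .
\]
Since $Z\circ\psi=|\chi|$, formula \eqref{eq:identity} becomes
\begin{equation}\label{eq:squares}
e^\xi-1=|g_2|^2\chi_0^4+\eta_1^2+e^{-\tau}a,\qquad a=\frac1\pi\int_\D\frac{|\chi'|^2}{(1-|\chi|^2)^2}.
\end{equation}

\step{I} \emph{$\chi$ is nearly constant.} On $\partial A$ we have $1-|z|^2=e^{-\tau-\gamma}$, so $\gamma\ge-\tau$. For such $\gamma$,
\[
e^{-\tau}(e^{-\gamma}-1+\gamma)\le e^\gamma-1-\gamma .
\]
This is clear for $\gamma\ge0$. For $\gamma<0$ it follows from $e^{-\tau}\le e^\gamma$ and $\tanh|\gamma/2|\le|\gamma/2|$. Integrating against $\omega$, we get
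\[
\sum|\chi_n|^2=\int|z|^2d\omega\ge1-e^{-\tau}-(e^\xi-1)\ge\rho-3\xi .
\]
Among sets of given $m$-measure, the centred disc has the largest Euclidean area. Hence $\sum(n+1)|\chi_n|^2=|A|/\pi\le\rho$, and so
\begin{equation}\label{eq:chi}
\sum n|\chi_n|^2\le3\xi,\qquad \rho-6\xi\le\chi_0^2\le\rho .
\end{equation}

\step{II} \emph{A lower bound for $a$.} Let $w=(\chi-\chi_0)/(1-\chi_0\chi)=\sum_{n\ge1}w_n\zeta^n$. By M\"obius invariance, $a=\sum_{j\ge1}\frac1{\pi j}\int_\D|(w^j)'|^2$. Since $w^j$ vanishes to order at least $j$ at the origin, it follows that
\[
\sum n|w_n|^2\le a,\qquad \sum_{j\ge1}\av{|w|^{2j}}\le a,
\]
the means being taken on $\partial\D$. On that circle, $\gamma\circ\psi=\log|1+\chi_0w|^2-\log(1-|w|^2)+\text{const}$. Thus
\begin{equation}\label{eq:gpsi}
g\circ\psi=\log(1+\chi_0w)+\sum_{n\ge1}\lambda_n\zeta^n,\qquad \lambda_n=-\av{\bar\zeta^n\log(1-|w|^2)},\qquad|\lambda_n|\le a .
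\end{equation}

Assume first that $a\le4\xi$; by \eqref{eq:identity} this always holds if $\sigma\le1$. Put $\eta_2^2=\sum_{n\ne2}|w_n|^2$. The Hausdorff--Young and H\"older inequalities give $\av{|w|^8}\le Ca^4$. Also $0\le-\log(1-x)-x\le x^2(1-x)^{-1/2}$ on $[0,1)$. By Cauchy--Schwarz,
\[
|\lambda_2|\le\Big|\sum_jw_{j+2}\bar w_j\Big|+Ca^2\le2\sqrt a\,\eta_2+Ca^2 .
\]
The coefficient of $\zeta^2$ in \eqref{eq:gpsi} is $g_2\chi_0^2=\chi_0w_2-\frac12\chi_0^2w_1^2+\lambda_2$. Hence
\[
|g_2|\chi_0\le|w_2|+C\kappa\eta_2+C\sqrt\rho\,\kappa^4,\qquad\text{where}\quad |w_2|,\ \eta_2\le2\sqrt\rho\,\kappa .
\]
Squaring, and using Young's inequality and $a\ge2|w_2|^2+\eta_2^2$, we obtain
\begin{equation}\label{eq:a}
|g_2|\le C\kappa,\qquad a\ge2|g_2|^2\chi_0^2+\tfrac12\eta_2^2-C\rho\kappa^4 .
\end{equation}
If instead $a>4\xi$, then $\sigma>1$ and $\chi_0^2\ge0.6$. Then \eqref{eq:squares} gives $|g_2|^2\chi_0^2\le2\xi$, so \eqref{eq:a} holds with $\eta_2:=0$.

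Define $\eta^2=(\eta_1^2+e^{-\sigma}\eta_2^2)/\rho+\kappa^4$. Insert \eqref{eq:a} and \eqref{eq:chi} in \eqref{eq:squares}, and use
\[
e^{-\tau}\ge1-\rho,\qquad \rho^2+2\rho(1-\rho)=2\ell,\qquad e^\xi-1\le\xi+\rho\kappa^4 .
\]
This gives \eqref{eq:sharpxi}, and hence $\eta\le C\kappa$.

\step{III} \emph{Pointwise bounds.} Let $|\zeta|\le\frac12$. We claim that $g\circ\psi-g_2\chi_0^2\zeta^2=O(\rho\eta)$. If $\sigma>1$, this follows from $g\circ\psi=E-1+O(\kappa^2)$. If $\sigma\le1$, then \eqref{eq:gpsi} gives $g\circ\psi-\chi_0w_2\zeta^2=O(\sqrt\rho\,\eta_2+a)=O(\rho\eta)$, and Cauchy's estimate lets us replace $\chi_0w_2$ by $g_2\chi_0^2$.

By \eqref{eq:chi}, $|\chi-\chi_0|\le C\kappa\sqrt\rho$ for $|\zeta|\le\frac12$. So the image of this disc under $\psi$ contains $\{|z|^2\le\rho/9\}$, and $|g-g_2z^2|\le C\rho\eta$ there. The Schwarz lemma now gives \eqref{eq:g}, and Cauchy's estimate gives $|g'|\le C\kappa|z|$ on $D$. Thus
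\begin{equation}\label{eq:gamma}
|\gamma|\le C\kappa\,t(z),\qquad|\partial_t\gamma|\le C\kappa\qquad\text{on }D .
\end{equation}

\step{IV} \emph{The lower levels.} By \eqref{eq:gamma}, $\phi\ge\rho/20$ on $\partial D$. Suppose that $\phi<\rho/40$ somewhere outside $D$. Then $A_t$ is disconnected whenever $\rho/40<\tau(t)<\rho/20$. These levels fill an interval of length at least $\rho/40$, and they satisfy $t<\sigma$ and $t\le\rho/20+\xi\le\frac12$. Lemma \ref{lem:growth} gives $\xi\ge\rho/120$, which is false for small $\kappa$.

Hence, for $t\le\rho/40$, the set $A_t$ lies in $D$ and has the form $\{t(z)<t_\theta\}$, where $t_\theta=\tau(t)+\gamma(t_\theta,\theta)$. By \eqref{eq:gamma}, $t_\theta-\tau(t)=\gamma(\tau(t),\theta)+O(\kappa^2t)$. The first term has mean zero by harmonicity, a cancellation already used in \cite{GGRT}. So $e^{\xi(t)}=\av{e^{t_\theta-\tau(t)}}=1+O(\kappa^2t)$. For $\rho/40\le t\le\sigma$ we simply have $\xi(t)\le\xi\le40\kappa^2t$.
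\end{proof}

Together, Lemmas \ref{lem:growth} and \ref{lem:simple} show that $\Gamma$ is almost increasing.

\begin{proposition}\label{prop:Gamma}
If $0<t<t'$, then $\Gamma(t)\le C\,\Gamma(t')$. If $(t,t')$ contains no simple level and $\Gamma(t')<\frac12$, then $\Gamma(t)\le\Gamma(t')$.
\end{proposition}

\begin{proof}
Suppose that $(t,t')$ contains no simple level, and let $p=k\rho(t)$ and $p'=k\rho(t')$. By Lemma \ref{lem:growth}, $R(t')\ge R(t)+(p'-p)R(t)/(2+p)$. Therefore
\[
\Gamma(t')\ge\min\Big\{\Gamma(t),\frac{1+p\,\Gamma(t)}{2+p}\Big\}\ge\min\Big\{\Gamma(t),\frac12\Big\}.
\]
This proves the second assertion. It also gives $\Gamma(t)\le C\Gamma(t')$ if $t\le1$: for $p\ge1$ use the middle expression, and for $p\le1$ note that $\Gamma(t)\le(e^{kt}-1)/p\le C$.

If $t'\le1$ is simple, then $\xi(t)\le C\frac t{t'}\xi(t')$ by \eqref{eq:schwarz0}. It follows that $R(t)-1\le C\frac t{t'}(R(t')-1)$, by convexity of the exponential if $Ct\le t'$, and by monotonicity otherwise.

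For general $t'\le1$, split $(t,t')$ at the supremum of its simple levels and use continuity. Finally, on $[1,\infty)$ the function $\Gamma$ is comparable to the nondecreasing function $(R-1)/k$.
\end{proof}

\begin{proof}[Proof that $M\le C\Lambda$]
Integration by parts gives
\begin{equation}\label{eq:dR}
\e=\int_0^\infty e^{-bt}\,dR(t),\qquad \cD(\sigma)=\int_0^\infty\Theta(\min\{t,\sigma\})\,e^{-b(t-\sigma)_+}\,dR(t).
\end{equation}
In particular $\cD$ is nondecreasing. Let $\sigma_1=\min\{\sigma,1\}$, which is comparable to $\rho$, and let $r=R(\sigma_1)-1$. By Proposition \ref{prop:Gamma}, $R(t)-1\le Crt/\sigma_1$ on $[0,\sigma_1]$. So $dR$ gives mass at least $r/2$ to $[c\sigma_1,\sigma_1]$. Since $\Theta(t)\ge t/(1+bt)$, we get
\[
\cD(\sigma)\ge\frac{c\,r\sigma_1}{1+b\sigma_1},\qquad\text{while}\qquad
\int_0^{\sigma_1}e^{-bt}dR=re^{-b\sigma_1}+b\int_0^{\sigma_1}(R-1)e^{-bt}dt\le\frac{Cr}{1+b\sigma_1}.
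\]
Also $\int_{\sigma_1}^\infty e^{-bt}dR\le\cD(\sigma_1)/\sigma_1$, because $e^{bt}\Theta(t)\ge t$, and $R(\sigma)-R(\sigma_1)\le\cD(\sigma)/\Theta(\sigma_1)$. Altogether,
\begin{equation}\label{eq:main}
\e\le C\,\frac{\cD(\sigma)}{\ell},\qquad \Gamma(\sigma)\le C\Big(1+\frac1P\Big)\frac{\cD(\sigma)}{\ell}.
\end{equation}
The first bound, \eqref{eq:d} and \eqref{eq:D} give $d(f)^2\le C\Lambda\,\delta(f;\Omega)$.
\end{proof}

\subsection{Set stability}
Write $x=e^\sigma-1=e^\sigma\rho$ for the common $m$-measure of $\Omega$, $A$ and $B$.

\begin{lemma}\label{lem:asym}
We have $m(A\triangle B)\le Cx\sqrt{\xi/\rho}$.
\end{lemma}

\begin{proof}
We may assume that $\xi\le1$ and, by continuity, that $\sigma$ is regular.

Let $\sigma\ge1$. Apply \eqref{eq:q} to smooth approximations of $q(y)=(y-x)_+$. This gives
\[
m(A\setminus B)\le e^\tau\int|e^\gamma-1|\,d\omega+a .
\]
By \eqref{eq:identity} and Jensen's inequality, $\int(e^{\gamma/2}-1)^2d\omega\le e^\xi-1$. So $m(A\setminus B)\le Ce^\sigma\sqrt\xi$ by Cauchy--Schwarz, as required.

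Let $\sigma\le1$. We use a truncated form of the classical comparison between torsional rigidity and moment of inertia. Let $\Psi(0)=0$ and $\Psi'(r)=2\min\{r,\sqrt\rho\}/(1-r^2)$, so that $\Delta[\Psi(|z|)]\le4(1-|z|^2)^{-2}$. The function $U=\Psi(Z)-\Psi(|z|)$ is nonnegative and vanishes on $\partial A$. Hence $\int_A\nabla U\cdot\nabla[\Psi(|z|)]\ge\int_A\nabla U\cdot\nabla\phi$, and
\begin{align*}
\rho\,a\ge\frac1{4\pi}\int_A|\nabla[\Psi(Z)]|^2
&\ge\frac1{4\pi}\int_A\big(|\nabla[\Psi(|z|)]|^2+|\nabla(U+\phi)|^2-|\nabla\phi|^2\big)\\
&\ge\int_A\min\{|z|^2,\rho\}\,dm-\int_A(\tau-\phi)\,dm .
\end{align*}
Since $\tau'\le1$, the last integral is $\int_0^\sigma(e^t-1)\tau'(t)\,dt\le\int_B|z|^2dm$. On $B$ we have $\rho-|z|^2\ge e^{-2\sigma}(x-Y(|z|))$, and $m(\{Y(|z|)<y\})=y$. Therefore
\[
\rho\,a\ge\int_{B\setminus A}(\rho-|z|^2)\,dm\ge\tfrac12e^{-2\sigma}m(B\setminus A)^2 .
\]
The bound $a\le e^\sigma\xi$ completes the proof.
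\end{proof}

\begin{proof}[Proof that $K\le C\Lambda(1+1/P)$]
Let $\lambda>\Lambda\delta(f;\Omega)$ and $\lambda_1=\lambda(1+1/P)$. We show that $\cA(\Omega)\le C\sqrt{\lambda_1}$. Since $\cA\le2$, we may assume that $\lambda_1$ is small. Then $N\le2$ by function stability, and \eqref{eq:main} gives $\xi/\rho\le\Gamma(\sigma)\le C\lambda_1$. By Lemma \ref{lem:asym}, $m(A\triangle B)\le Cx\sqrt{\lambda_1}$.

Let $t=\sigma-\xi-\rho\sqrt{\lambda_1}>0$. Then $m(A\setminus A_t)\le Cx\sqrt{\lambda_1}$ and $\tau-\tau(t)\ge\rho\sqrt{\lambda_1}$. So on $A_t$ we have $u-e^{-k\tau}\ge e^{-k\sigma}P\sqrt{\lambda_1}$. By \eqref{eq:delta} and $\cD\ge0$,
\[
e^{-k\sigma}P\sqrt{\lambda_1}\;m(A_t\setminus\Omega)\le\int_Au\,dm-\int_\Omega u\,dm\le2e^{-b\sigma}\rho\lambda .
\]
Thus $m(A_t\setminus\Omega)\le2x\sqrt{\lambda_1}$. Adding the three estimates gives $m(\Omega\triangle B)=2m(B\setminus\Omega)\le Cx\sqrt{\lambda_1}$.
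\end{proof}

\section{Proof of Theorem \ref{thm:bergman}: the exact constants}\label{sec:exact}

\subsection{Small sets}
Let $P$ be small, so that $\sigma<1/k$. We have $R(1/k)\le e$, and $R(1/k)-1\le e\,\e$ by \eqref{eq:dR}. Proposition \ref{prop:Gamma} gives
\[
R(\sigma)\le1+CP\min\{1,\e\}\le\sqrt{1+\e}
\]
if $P<c_0$. Hence $\int_\Omega u\,dm\le\int_0^\sigma R(t)e^{-bt}dt\le\Theta\sqrt N$. This says that $\delta(f;\Omega)\ge1-N^{-1/2}=d(f)^2/2$, so $M\le2$.

\subsection{Large sets: functions near an extremal}
From now on $P\ge10$, and so $k\ge10$. By \eqref{eq:D}, the bound $M\le\Lambda$ amounts to
\begin{equation}\label{eq:goal}
\bar R(\sigma)\ge N\big(1+b\ell\,d(f)^2\big).
\end{equation}
We shall use the following observation. If $\bar R(\sigma)\le L(1+P)$ for some $L\ge1$, then
\begin{equation}\label{eq:decay}
R(t)\le1+CLk\rho(t),\qquad e^{-bt}\bar R(t)\le CLe^{-kt/4}\qquad(0<t\le\sigma).
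\end{equation}
The first bound is Proposition \ref{prop:Gamma}. The second follows from it, because $e^{-bt}\bar R(t)=b\int_t^\sigma R(t')e^{-bt'}dt'+e^{-b\sigma}\bar R(\sigma)$.

Lemma \ref{lem:simple} controls the first few Taylor coefficients of $f$. For the others we need a second variation estimate with a uniform remainder. Let $p_n=(k)_n\rho^n/n!$, and for $G=\sum G_ne_n$ put
\[
\cN_\sigma(G)=be^{b\sigma}\int_{\D\setminus B}|G|^2v\,dm=\sum W_n|G_n|^2,\qquad W_n=1+b\rho\sum_{j=0}^{n-1}\frac{p_j}{j+1}.
\]
The formula for $W_n$ is checked by differentiating $(1-\rho)^bW_n$ in $\rho$. Induction on $n$ gives
\[
V_n:=W_n-\frac bkp_n=1+\frac bk\sum_{j=1}^{n-1}\frac{j+1-j\rho}{j+1}\,p_j\qquad(n\ge1).
\]
In particular,
\begin{equation}\label{eq:V}
V_2=1+b\ell,\qquad W_n\le2PV_n,\qquad cP^2\le W_2\le CP^2,\qquad V_n\ge cP^5\quad(n\ge6).
\end{equation}

\begin{lemma}\label{lem:second}
There is an absolute constant $c_1>0$ such that, if $P\ge10$ and $P^3e^\sigma\cN_\sigma(f-1)\le c_1$, then
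\[
\bar R(\sigma)-1\ \ge\ V_2|a_2|^2+\frac12\sum_{n\ge3}V_n|a_n|^2-CP^5|a_2|^4\ \ge\ \frac{\cN_\sigma(f-1)}{4P}.
\]
\end{lemma}

\begin{proof}
Write $F=f-1=F_2+H$ with $F_2=a_2e_2$, and let $G$ be any of $F,F_2,H$. Write $\cN=\cN_\sigma$ and $B'=B_{\sigma+3/k}$.

If $z\notin B'$, the pseudohyperbolic disc with centre $z$ and radius $1/(k\sqrt\rho)\le k^{-1/2}$ does not meet $B$. The mean value inequality on this disc gives $|G(z)|^2v(z)\le CPe^{-b\sigma}\cN(G)$. With the maximum principle, we obtain
\begin{equation}\label{eq:sup}
|G|^2v\le\vartheta^2e^{-k\sigma}\ \text{ outside }B',\qquad |G|\le\vartheta\ \text{ on }B',\qquad\text{where }\vartheta=C\sqrt{c_1}/P .
\end{equation}

On each ray use the variable $x=k(t(z)-\sigma)$, and let
\[
S_G(\theta)=\max_{|x|\le1}\big(|G|+|\partial_xG|+|\partial_x^2G|\big).
\]
For complex $x$ with $|x|\le2$ we have $0<|\rho(\sigma+x/k)|\le\rho(\sigma+3/k)$. So $G(\sqrt{\rho(\sigma+x/k)}\,e^{i\theta})$ is holomorphic in $x$ there. The circular means of $|G|^2$ increase with the radius, so the mean on $\partial B'$ is at most $e^3\cN(G)$. Cauchy's formula therefore gives
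\begin{equation}\label{eq:S}
S_G\le C\vartheta,\qquad\av{S_G^2}\le C\cN(G),\qquad S_{F_2}\le CP|a_2| .
\end{equation}

Let $h(x)=\log|1+F|^2$, so that $u=e^{-k\sigma}e^{h(x)-x}$. By \eqref{eq:sup} and \eqref{eq:S}, $u-e^{-k\sigma}$ changes sign exactly once on each ray, at the solution $x_\theta\in(-1,1)$ of $x=h(x)$. Since $m(A)=m(B)$,
\[
be^{b\sigma}\Big(\int_Au\,dm-\int_Bu\,dm\Big)\le\frac bk\av Q,\qquad Q(\theta)=\int_0^{x_\theta}e^{x/k}\big(e^{h(x)-x}-1\big)\,dx .
\]
Taylor's formula gives
\[
Q=\tfrac12h(0)^2\big(1+h'(0)\big)+\tfrac{k+1}{6k}h(0)^3+O(S_F^4)=2(\Re F)^2+\mathcal C(F)+O(S_F^4).
\]
Here $F$ is evaluated at $x=0$, and $\mathcal C(F)$ is a real cubic form in $F$ and $\partial_xF$ with bounded coefficients. We have $\av{2(\Re F)^2}=\sum p_n|a_n|^2$. Also $\av{\mathcal C(F_2)}=0$, since a rotation by $\pi/2$ changes the sign of $F_2$. By \eqref{eq:S}, the mean of the remaining terms is at most
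\[
C\big(P^2|a_2|^2\cN(H)^{1/2}+\vartheta\,\cN(H)+P^4|a_2|^4\big)\le\frac{\cN(H)}{4P}+CP^5|a_2|^4,
\]
if $c_1$ is small. Since $be^{b\sigma}\int_{\D\setminus B}u\,dm=1+\sum W_n|a_n|^2$, the first inequality follows from \eqref{eq:tail} and \eqref{eq:V}. For the second, use \eqref{eq:V} and $P^5|a_2|^2\le CP^3\cN(F)\le Cc_1$.
\end{proof}

The next proposition proves \eqref{eq:goal} in a neighbourhood of the extremals whose size does not depend on $k$ or $\sigma$.

\begin{proposition}\label{prop:local}
There are absolute constants $\e_0,P_0>0$ such that, if $\e\le\e_0$ and $P\ge P_0$, then $\bar R(\sigma)-1\ge(1+b\ell)(\e+\e^2)$. By \eqref{eq:d}, this implies \eqref{eq:goal}.
\end{proposition}

\begin{proof}
Suppose to the contrary that
\begin{equation}\label{eq:contra}
\bar R(\sigma)-1<V_2(\e+\e^2)\le2P\e .
\end{equation}
Then $\e>0$. Let $H=f-1-a_2e_2$ and $\e_3=\|H\|^2$, so that $\e=|a_2|^2+\e_3$.

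\step{I} \emph{Choice of a simple level.} Put
\[
\Gamma_*(t)=\frac{R(t)-1}{(k+1)\ell(t)},\qquad I=\inf_{t\ge\sigma}\Gamma_*(t).
\]
Since $(k+1)\,b\int_0^\infty\ell(\sigma+t)e^{-bt}dt=V_2$, inequality \eqref{eq:contra} gives
\begin{equation}\label{eq:I}
I<\e+\e^2 .
\end{equation}
Choose $t_2\ge\sigma$ with $\Gamma_*(t_2)<I+\e^2$. Then $\Gamma(t_2)\le2\Gamma_*(t_2)\le C\e<\frac12$. Let $t_*$ be the supremum of the simple levels in $(0,t_2]$, or $0$ if there are none. By Lemma \ref{lem:growth},
\[
2+k\rho(t_*)\ge\frac{2+k\rho(t_2)}{R(t_2)}\ge c\min\{P,1/\e\}.
\]
In particular $t_*>0$. Since $\rho(t)/\ell(t)$ is increasing, Proposition \ref{prop:Gamma} gives $\Gamma_*(t_*)\le\Gamma_*(t_2)$. By continuity there is a simple level $t_1$ with
\[
\Gamma_*(t_1)<I+\e^2,\qquad P_1:=k\rho(t_1)\ge c\min\{P,1/\e\}.
\]

Apply Lemma \ref{lem:simple} at $t_1$, and let $\kappa,\eta,D$ refer to this level. Note that $\kappa^2\le\Gamma(t_1)\le C\e$. We have $2k|g_2|^2=(k+1)|a_2|^2$ and $R(t_1)-1\ge k\xi(t_1)+\frac12P_1^2\kappa^4$. As $P_1$ is large, the last term absorbs the error $CP_1\kappa^4$ coming from \eqref{eq:sharpxi}. Therefore
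\begin{equation}\label{eq:lower}
I+\e^2>|a_2|^2+\tfrac18\big(\eta^2+P_1\kappa^4\big).
\end{equation}

\step{II} \emph{The higher coefficients.} We claim that
\begin{equation}\label{eq:e3}
\e_3\le C\big(\eta^2/P_1+\kappa^4+\e^2\big).
\end{equation}
On $D$ we have $|H|\le k|g-g_2z^2|+k^2|g|^2e^{k|g|}$ and $k|g|\le k|z|^2/4$. Since $v\le e^{-k|z|^2}$, \eqref{eq:g} gives
\begin{equation}\label{eq:inner}
b\int_D|H|^2v\,dm\le C\big(\eta^2/P_1+\kappa^4\big).
\end{equation}

\emph{Case 1: $\e\ge P^{-12}$.} Let $t=\min\{\rho,\rho(t_1)\}/40$. Then $A_t\subset D$ and $kt\ge c\,\e^{-1/12}$. By orthogonality of the monomials on $\D\setminus D$, \eqref{eq:tail} and \eqref{eq:decay},
\[
b\int_{\D\setminus D}|H|^2v\,dm\le b\int_{\D\setminus D}u\,dm\le Ce^{-kt/4}\le C\e^2 .
\]
With \eqref{eq:inner}, this gives \eqref{eq:e3}.

\emph{Case 2: $\e<P^{-12}$.} Let $\sigma_2=\min\{\sigma,\frac12\log\frac1\e\}$, and define $t_0$ by $k\rho(t_0)=10$. We check that the continuous function $X(t)=P^3e^{\sigma_2}\cN_t(f-1)$ stays below $c_1$ on $[t_0,\sigma_2]$. At $t_0$ this holds because $\cN_{t_0}(f-1)\le C\e$. If $X(t)\le c_1$, then Lemma \ref{lem:second} at the level $t$, the monotonicity of $\bar R$ and \eqref{eq:contra} give $\cN_t(f-1)\le8P^2\e$. Hence $X(t)\le8P^5\e^{1/2}\le8/P<c_1$, so $X$ never reaches $c_1$.

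Thus Lemma \ref{lem:second} applies at $\sigma_2$. If $\sigma_2<\sigma$, then $\rho(\sigma_2)\ge\frac12$ and $b(\ell-\ell(\sigma_2))\le b\e/2\le P\e$. So in all cases
\[
\bar R(\sigma)-1\ge\bar R(\sigma_2)-1\ge V_2|a_2|^2+cP^5\sum_{n\ge6}|a_n|^2-CP^5\e^2 .
\]
Comparison with \eqref{eq:contra} gives $\sum_{n\ge6}|a_n|^2\le CP^{-4}\e_3+C\e^2$. For $n\le5$ we have $b\int_D|e_n|^2v\,dm\ge\frac12$, since $P_1$ is large. So \eqref{eq:inner} bounds $|a_3|^2+|a_4|^2+|a_5|^2$, and \eqref{eq:e3} follows again.

\step{III} \emph{Conclusion.} Since $|a_2|,\eta\le C\kappa$, \eqref{eq:e3} gives $\e\le C\kappa^2+C\e^2$, and hence $\e\le C\kappa^2$. Therefore
\[
\e_3+2\e^2\le\frac C{P_1}\big(\eta^2+P_1\kappa^4\big)\le\frac18\big(\eta^2+P_1\kappa^4\big).
\]
Now \eqref{eq:lower} gives $I>\e+\e^2$, contrary to \eqref{eq:I}.
\end{proof}

\subsection{Large sets: all functions}
Suppose that \eqref{eq:goal} fails along a sequence $(k_j,\sigma_j,f_j)$ with $P_j\to\infty$. Then $k_j\to\infty$, and $\e_j>\e_0$ for large $j$ by Proposition \ref{prop:local}. We mostly omit the index $j$.

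\step{I} \emph{$N$ is bounded.} Since $d(f)^2\le2$, \eqref{eq:decay} holds with $L=2N$. Take $t=T/k$, where $T$ is a large absolute constant. Then $N\le R(t)+e^{-bt}\bar R(t)\le e^T+N/2$. Hence $N\le C$, and \eqref{eq:decay} holds with $L=C$.

\step{II} \emph{There are no large simple levels.} Let $t_1\le\sigma$ be simple, and suppose that $P_1=k\rho(t_1)$ is large. At this level $\kappa^2\le P_1^{-1}\log(1+CP_1)$. By \eqref{eq:schwarz0} and \eqref{eq:decay},
\[
\e\le b\int_0^\infty\big(e^{C\kappa^2kt}-1\big)e^{-bt}dt+Ce^{-P_1/4}\le C\kappa^2+Ce^{-P_1/4}.
\]
Since $\e>\e_0$, it follows that $P_1<L_0$ for an absolute constant $L_0$. By Lemma \ref{lem:growth} and the failure of \eqref{eq:goal},
\begin{equation}\label{eq:linear}
R(t)\le\frac{2+k\rho(t)}{2+P}R(\sigma)\le(2+kt)\,N\Big(d(f)^2+\frac1P\Big)\qquad\text{if }L_0\le k\rho(t)\le P .
\end{equation}

\step{III} \emph{Passage to the limit.} Since $u_j\le1$, along a subsequence $f_j(z/\sqrt{k_j})$ converges locally uniformly to an entire function $F$, and $N_j\to N_\infty>1$. The function $U=|F|^2e^{-|z|^2}$ has maximum $U(0)=1$. It is integrable by Fatou's lemma, and hence tends to $0$ at infinity. Let $U^*$ be its decreasing rearrangement with respect to $dz/\pi$. The rescaled measures $k\,dm$ converge to $dz/\pi$, so \eqref{eq:linear} gives
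\begin{equation}\label{eq:Ustar}
U^*(y)\le\lambda(2+y)e^{-y}\quad(y>L_0),\qquad\text{where }\lambda=2\big(N_\infty-\sqrt{N_\infty}\big).
\end{equation}

We claim that $\int U\,dz/\pi=N_\infty$. Fix $h\in(0,1)$. By \eqref{eq:decay}, $b\int_{\{u\le h\}}u\,dm\le Ch^{1/4}$ for large $j$. So it suffices to show that the rescaled sets $\{u>h\}$ stay bounded.

Take $h'$ much smaller than $h$, and choose $r$ such that $U<h'$ on $|z|=r$. Suppose that, for a large $j$, we have $u>h$ somewhere in $|z|>r/\sqrt k$. Then the superlevel sets of $u$ are disconnected at all heights between $h'$ and $h$. The level $t'$ of height $h'$ satisfies $kt'\le2\log(1/h')$, by \eqref{eq:decay}. The disconnected levels below $t'$ fill an interval of length at least $k^{-1}\log(h/h')$, on which $\xi'\ge\frac13$. Hence
\[
(h/h')^{1/3}\le R(t')\le1+C\log(1/h').
\]
This is false for small $h'$, and the claim follows.

\step{IV} \emph{Identification of the limit.} Let $p\to0^+$. By \eqref{eq:Ustar} and $U\le1$,
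\begin{equation}\label{eq:Lp}
p\int U^p\,\frac{dz}\pi\le\Big(\frac\lambda p\Big)^p\int_0^\infty(2p+y)^pe^{-y}dy+O(p^2).
\end{equation}
Let $J(y)$ be the mean of $\log|F|^2$ on the circle $|z|^2=y$. By Jensen's inequality, the left side of \eqref{eq:Lp} is at least $\exp\big(p\int_0^\infty J(y/p)e^{-y}dy\big)$. Taking logarithms, we get
\begin{equation}\label{eq:J}
\limsup_{p\to0^+}\int_0^\infty\big(J(y/p)-\log(y/p)\big)e^{-y}dy\le\log\lambda .
\end{equation}

If $F$ had two zeros, counted with multiplicity, then $J(y)\ge2\log y-O(1)$, contrary to \eqref{eq:J}. By Hadamard's theorem, $F$ is thus a polynomial of degree at most one times $e^{q_1z+q_2z^2}$. By scaling and Fatou's lemma, the lower limit of the left side of \eqref{eq:Lp} is at least $\int e^{2\Re(q_2z^2)-|z|^2}dz/\pi$. This exceeds $1$ unless $q_2=0$, while the right side of \eqref{eq:Lp} tends to $1$. So $q_2=0$.

After a translation of $U$, which does not affect \eqref{eq:Lp}, we may therefore assume that $F=b_0+b_1z$. Then \eqref{eq:J} gives $|b_1|^2\le\lambda$, and Step III gives $|b_0|^2+|b_1|^2=N_\infty$. Since $\max U=1<N_\infty$, the number $w=|b_1|^2/N_\infty$ is positive. Maximizing $U$ on $|z|^2=w$, we find
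\[
N_\infty^{-1/2}\ge\big(\sqrt{1-w}+w\big)e^{-w/2}>1-\frac w2 .
\]
This says that $|b_1|^2>\lambda$, a contradiction. Hence \eqref{eq:goal} holds whenever $P$ exceeds an absolute constant $C_0$. \qed

\section{Sharpness}\label{sec:sharp}

In this section we allow $k\ge1$, with the norm for which the $e_n$ are orthonormal. Formulas \eqref{eq:d} and \eqref{eq:delta} remain valid for $k=1$, which is the Hardy space. The $O$-terms may depend on the fixed parameters.

\subsection{Variational analysis}
We expand the deficit to fourth order. The idea of comparing a best stability constant with the spectral one by a higher-order expansion is taken from K\"onig's work on the Sobolev inequality \cite{Kon1,Kon2}.

Fix $q\in\R$ and let
\[
f_h=\exp\big(k(hz^2+qh^2z^4)\big),\qquad\text{so that}\quad\gamma=2h\rho(t)\cos2\theta+2qh^2\rho(t)^2\cos4\theta .
\]
For small $h>0$, \eqref{eq:norm} holds, and $\{\phi<t\}=\{t(z)<t_\theta\}$ with $t_\theta=t+\gamma(t_\theta,\theta)$. Write $1+m(\{\phi<t\})=\av{e^{t_\theta}}=e^t(1+\Pi(t))$. Lagrange's inversion formula gives
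\[
\Pi=\sum_{n\ge2}\frac1{n!}(1+\partial_t)^{n-1}\av{\gamma^n}.
\]
Up to $O(h^5)$, the means $\av{\gamma^2}$, $\av{\gamma^3}$, $\av{\gamma^4}$ equal $2h^2\rho(t)^2+2q^2h^4\rho(t)^4$, $6qh^4\rho(t)^4$ and $6h^4\rho(t)^4$. Hence, uniformly on $[0,\sigma]$,
\begin{gather*}
\Pi(t)=\sum_{j=2}^4\pi_j(e^{-jt}-1)+O(h^5),\\
\pi_2=-h^2-6(q-\tfrac12)^2h^4,\qquad\pi_3=8(q-1)^2h^4,\qquad\pi_4=-3(q-\tfrac32)^2h^4 .
\end{gather*}
The Taylor coefficients of $f_h$ and a partial fraction decomposition give
\[
\e=\frac{2k}{k+1}h^2+\frac{24k(q+k/2)^2h^4}{(k+1)(k+2)(k+3)}+O(h^6)=-k\sum_{j=2}^4\frac{j\pi_j}{b+j}+O(h^6).
\]
Since $\sigma=\tau+\log(1+\Pi(\tau))$, integration by parts gives
\begin{align*}
\int_Au\,dm&=\Theta(\tau)+e^{-b\tau}\Pi(\tau)+k\int_0^\tau e^{-bt}\Pi\,dt\\
&=\Theta+k\int_0^\sigma e^{-bt}\Pi\,dt-\frac k2e^{-b\sigma}\Pi(\sigma)^2+O(h^6).
\end{align*}
Inserting these expansions in \eqref{eq:delta}, we obtain
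\begin{equation}\label{eq:fourth}
\begin{split}
N\ell\Lambda\,\delta(f_h;A)&=\ell\e+k\sum_{j=3}^4\pi_j\frac{e^{-j\sigma}-1+j\ell}{b+j}+2k\ell^2h^4+O(h^5)\\
&=\ell\e+kh^4\big(X_3(q-1)^2-X_4(q-\tfrac32)^2+2\ell^2\big)+O(h^5),
\end{split}
\end{equation}
where $X_3=4\rho^2(3-2\rho)/(k+2)$ and $X_4=12\ell^2/(k+3)$.

Put $w(\rho)=\frac{\rho(4-3\rho)}{4(3-2\rho)}$. Then $X_4/X_3=\frac{k+2}{k+3}(1-w(\rho))<1$, and
\[
\min_q\big(X_3(q-1)^2-X_4(q-\tfrac32)^2\big)=-\frac{X_3X_4}{4(X_3-X_4)}=-\frac{3\ell^2}{1+(k+2)w(\rho)} .
\]
Also $Nd(f_h)^2=\e+\e^2/4+O(h^6)$. For the minimizing $q$ we conclude that
\begin{equation}\label{eq:Phi}
\begin{gathered}
N\big(d(f_h)^2-\Lambda\delta(f_h;A)\big)=k\ell\,(\Phi-2)\,h^4+O(h^5),\\
\Phi=\frac3{1+(k+2)w(\rho)}+\frac k{(k+1)^2\ell}.
\end{gathered}
\end{equation}

\subsection{Stability analysis}

\begin{proof}[Proof that $M\ge\max\{2,\Lambda\}$]
By \eqref{eq:fourth}, $d(f_h)^2/\delta(f_h;A)\to\Lambda$ as $h\to0$. On the other hand, $\max|e_n|^2v=O(1/n)$, so $d(e_n)^2\to2$, while $\delta\le1$.
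\end{proof}

Together with Section \ref{sec:exact}, this proves (ii) and (iii).

\begin{proof}[Proof that $K\ge c\Lambda(1+1/P)$]
Suppose that $\Omega=-\Omega$, and let $B'$ be any hyperbolic disc of the same measure. The symmetric difference of two congruent discs grows with the distance between their centres. So $m(B\triangle B')\le m(B'\triangle(-B'))\le2m(\Omega\triangle B')$. It follows that $\cA(\Omega)\ge m(\Omega\triangle B)/(3x)$, where $x=e^\sigma-1$.

First take $f_h$ and $\Omega=A$. The boundary of $A$ is $t(z)=\sigma+2h\rho\cos2\theta+O(h^2)$, so $\cA(A)\ge ch$ for small $h$. By \eqref{eq:fourth}, $\Lambda\delta\le3h^2$. Hence $K\ge c\Lambda$.

Next take $f=1$ and $\Omega=\{Y(|z|)<x(1+h\cos2\theta)\}$. Then $m(\Omega)=x$ and $\cA(\Omega)\ge ch$. By \eqref{eq:delta}, $\Lambda\delta=k\rho^2h^2/(4\ell)+o(h^2)\le Ph^2$ for small $h$. Hence $K\ge c\Lambda/P$.
\end{proof}

\begin{proof}[Proof of {\rm(iv)}]
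By \eqref{eq:Phi}, $M>\Lambda$ whenever $\Phi>2$. If $\Lambda=2$, then
\[
2\rho-\rho^2=\int_0^\rho(1-r)^{-k}dr\ge\rho+\frac k2\rho^2,
\]
so $(k+2)\rho\le2$. Since $w(\rho)\le\rho/3$ and $\ell\le\rho$, we get $\Phi\ge\frac95+\frac38>2$. Thus $d(f_h)^2>\max\{2,\Lambda\}\,\delta(f_h;A_\sigma)$ for some $h$. By continuity this persists for nearby $\sigma$.

Both $w$ and $\ell$ are strictly increasing in $\rho\in(0,1)$. So $\Phi$ always exceeds its value at $\rho=1$, which is $\frac{12}{k+6}+\frac{2k}{(k+1)^2}$. This value is at least $2$ exactly when $k^2+k\le5$.
\end{proof}

The proof of Theorems \ref{thm:wavelet} and \ref{thm:bergman} is complete.

\section{Proof of Theorem \ref{thm:fock}}\label{sec:fock}

We rescale, as in \cite{GO1,GKMR}. By approximation, we may assume that $F$ is a polynomial and that $\Omega$ is bounded. Put $f_k(z)=F(\sqrt{k/\pi}\,z)$ and $\Omega_k=\sqrt{\pi/k}\,\Omega$, and let $k\to\infty$. Then $\|f_k\|\to\|F\|$, $P\to s$ and $\Lambda\to(e^s-1)/s$, and $\delta(f_k;\Omega_k)$ tends to the Fock deficit of $(F,\Omega)$. Since $\max|f_k|^2v\le\max|F|^2e^{-\pi|z|^2}$, we have $\liminf d(f_k)\ge d(F)$. The upper bounds now follow from parts (ii) and (iii) of Theorem \ref{thm:bergman}.

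The monomials show, as before, that $M(s)\ge2$. For $F=e^{h\pi z^2/2}$ with $0<h<1$, put $T=\sqrt{1-h^2}$. Then $d(F)^2=2(1-\sqrt T)$, and the deficit on the superlevel set of area $s$, which is an ellipse, equals $(e^{-Ts}-e^{-s})/(1-e^{-s})$. Letting $h\to0$ gives $M(s)\ge(e^s-1)/s$. \qed

\section{Proof of Theorem \ref{thm:hardy}}\label{sec:hardy}

The lower bounds and (iv) were proved in Section \ref{sec:sharp}. For the upper bounds, fix $f\in H^2(\D)$ and $\Omega$, apply Theorem \ref{thm:bergman}, and let $k\downarrow1$. By monotone convergence, the Bergman norms of $f$ tend to $\|f\|_{H^2}$, and the deficits tend to the Hardy deficit. Since $(1-|z|^2)^k\le1-|z|^2$, the lower limit of the distances is at least the Hardy distance. Finally, $\Lambda$ and $P$ are continuous at $k=1$, and $\cA(\Omega)$ does not depend on $k$. \qed

\end{document}
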